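\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question*}{Question}
\newtheorem*{convention*}{Convention}

\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\PP{\mathbb P}\def\AA{\mathbb A}\def\G{\mathbb G}
\def\vv{\mathbf v}
\def\ord{\operatorname{ord}}\def\Spec{\operatorname{Spec}}
\def\Cl{\operatorname{Cl}}\def\dep{\operatorname{depth}}
\renewcommand{\div}{\operatorname{div}}

\title{Cylinders in log del Pezzo surfaces of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

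\begin{document}

\begin{abstract}
Let $Y$ be a complex del Pezzo surface of Picard rank one with quotient singularities. We determine when $Y$ contains a cylinder, or equivalently, when the affine cones over $Y$ carry a $\G_a$-action. The cylindrical surfaces form three explicit families. Each member is given by at most three Puiseux series of prescribed shapes, subject to one inequality and, in the presence of a non-cyclic singular point, to a platonic condition. When all singular points are cyclic, we also compute the Cox ring. It is a polynomial ring, the ring of a hypersurface $xw=s^p-z^a$, or an upper cluster algebra of rank two attached to an imaginary root.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This article deals with \emph{log del Pezzo surfaces of rank one}, that is, with projective surfaces $Y$ of Picard rank one that have quotient singularities and an ample anticanonical divisor. A \emph{cylinder} in $Y$ is an open subset isomorphic to $B\times\AA^1$ for an affine curve $B$, and $Y$ is \emph{cylindrical} if it contains one. By a criterion of Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}, this happens exactly when the affine cones over $Y$ admit a non-trivial $\G_a$-action. Although $Y$ is rational, it need not be cylindrical, even if its smooth locus has no non-trivial \'etale cover \cite[Example 21.3.3]{KM}.

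Cylinders in del Pezzo surfaces have been investigated for the following classes:
\begin{enumerate}
\item surfaces with Du Val singularities \cite{CPW};
\item quasi-smooth weighted hypersurfaces and complete intersections \cite{KKW,DKKW};
\item surfaces with a $\G_m$-action, through $\G_a$-actions on their cones \cite{Li};
\item rank one compactifications of the affine plane \cite{Ko};
\item rank one surfaces whose singular points are all cyclic \cite{DR}.
\end{enumerate}
The extension to arbitrary quotient singularities is posed as an open problem, in terms of anticanonical polar cylinders, in \cite[Problem 1.24]{CPPZ} and \cite[Problem 10.25]{Ch}. In rank one every cylinder is anticanonical polar, and the problem reads as follows.

\begin{question*}
Which log del Pezzo surfaces of rank one are cylindrical?
\end{question*}

We answer this question by a list, which requires some notation. Let $t$ be a coordinate on $\PP^1$, and put $t_c=t-c$ and $t_\infty=1/t$. A \emph{branch} at $c\in\PP^1$ is a finite Puiseux series in $t_c$ whose last coefficient is an indeterminate $\xi$. Substituting it for $u$ defines a valuation $v_c$ of $\CC(t,u)$. We write $\alpha$ and $\beta$ for its first and last exponents, $q$ for the denominator of $\alpha$, and $m$ for the least common denominator of all its exponents.

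Only the four shapes of Table~\ref{tab} will occur. In the last three, $q\geq2$ and $\lambda,\lambda'\in\CC^*$. Moreover, $\psi_0=\lambda t_c^\alpha+\cdots$ is a Laurent polynomial in $t_c^{1/q}$, and $q\alpha'$ has denominator $e\geq2$. Terms are written in increasing order. Monomial and binomial branches are called \emph{simple}, and the branch $\xi t_c^0$ is called \emph{trivial}.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l|l}
shape & branch & $\gamma$ & $\rho$\\ \hline
monomial & $\xi t_c^{\alpha}$ & $\alpha$ & $m$\\
binomial & $\lambda t_c^{\alpha}+\xi t_c^{\alpha+1/m}$ & $\alpha+\frac1{qm}$ & $qm$\\
first kind & $\psi_0+\xi t_c^{\beta}$, \ $\beta>\alpha+\frac1m$ & $\alpha+\frac{\beta-\alpha}{q}$ & $m(\beta-\alpha)$\\
second kind & $\psi_0+\lambda't_c^{\alpha'}+\xi t_c^{\alpha'+1/m}$ & $\alpha+\frac{\alpha'-\alpha}{q}+\frac1{qem}$ & $em(\alpha'-\alpha)+1$
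\end{tabular}
\medskip
\caption{The four shapes and their invariants $\gamma$ and $\rho$}\label{tab}
\end{table}

A family $\vv=(v_c)_{c\in\PP^1}$ of branches, almost all trivial, determines a ruled surface $V(\vv)\to\PP^1$ with irreducible fibres and with a section $E=\{u=\infty\}$. We denote by $Y(\vv)$ the result of contracting $E$. A triple of integers $\geq2$ is \emph{platonic} if the sum of their inverses exceeds $1$.

\begin{theorem*}[\ref{th:main}]
The cylindrical log del Pezzo surfaces of rank one are exactly the surfaces $Y(\vv)$, where $\sum_c\gamma_c<0$ and $\vv$ is of one of the following types. The branches that are not mentioned are trivial.
\begin{itemize}
\item[\rm I.] The branches $v_0$ and $v_\infty$ are simple.
\item[\rm II.] The branches $v_0,v_1,v_\infty$ are simple, and $(\rho_0,\rho_1,\rho_\infty)$ is platonic.
\item[\rm III.] The branch $v_0$ is simple, $v_\infty$ is of the first or of the second kind, and $(q_\infty,\rho_\infty,r)$ is platonic, where $r=-q_\infty\rho_0(\gamma_0+\alpha_\infty)$.
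\end{itemize}
\end{theorem*}

Type I consists of the surfaces with cyclic singular points only. Their Cox rings are computed in Theorem~\ref{th:cox}, and Corollary~\ref{cor:num} gives a numerical obstruction to cylindricity. A surface may appear in the list more than once, see Example~\ref{ex:plane}. Surfaces of higher Picard rank are not treated here.

To prove the theorem we count singular points on divisors lying over the base point of a cylinder. Such a divisor carries at most two of them, unless it is the central curve of a non-cyclic singularity. A branch that is not simple already provides two. If there is no third one, we construct another cylinder whose boundary has smaller degree.

The closest earlier work is that of Daigle and Russell \cite{DR}. For surfaces with cyclic singular points they reduce affine rulings to basic ones and describe the latter by weighted graphs. Our type I should be regarded as another form of their result, and the idea of reducing a ruling to a simpler one is theirs. Our reduction step is a local slice construction in the sense of Freudenburg \cite{Fr}. Surfaces with a single non-trivial branch belong to class (4), and Puiseux series with a generic last term were used for compactifications of the plane by Mondal \cite{Mo}. General relations between Cox rings and cluster algebras are developed in \cite{GHK,Fra}. What we add is the classification for arbitrary quotient singularities, with the types II and III, and the Cox rings of type I.

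The article is organized as follows. Section~\ref{sec:1} collects facts on surface singularities. In Section~\ref{sec:2} we study the surfaces $V(\vv)$ and show that every member of the list is a cylindrical log del Pezzo surface. In Section~\ref{sec:3} we attach branches to a given cylinder and establish the reduction step. Section~\ref{sec:4} contains the classification and the description of the Cox rings.

\begin{convention*}
The ground field is $\CC$. Surfaces are normal, and a smooth point counts as a cyclic quotient singularity of order one. A curve and its strict transforms are denoted by the same letter. Intersection numbers are rational, and $(G\cdot G')_o$ is the local one at a point $o$.
\end{convention*}

\section{Preliminaries on surface singularities}\label{sec:1}

In this section we fix our terminology and prove three local lemmas.

\begin{para}\label{models}
By Artin's criterion \cite{Ar}, a set of curves on a projective surface that contracts to rational singular points does so in the projective category. This applies to any set of exceptional curves over a rational singular point, and to any proper subset of the components of a fibre of a $\PP^1$-fibration. In particular, let $G$ be a prime divisor over a point of a surface $Y$ with rational singularities. There is a unique projective birational morphism $Y_G\to Y$ whose exceptional locus is $G$. We say that it \emph{extracts} $G$. The surface $Y_G$ has rational singularities, so it is $\QQ$-factorial.
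\end{para}

\begin{para}\label{toric}
A point $o$ is \emph{toric of order $n$ with boundary $(G,G')$} if its analytic germ is the quotient of $\CC^2$ by a diagonal action of $\mu_n$, free outside the origin, and the curve germs $G,G'$ are the images of the axes. Then $(G\cdot G')_o=1/n$. Equivalently, on some resolution $G$, the exceptional curves and $G'$ form a normal crossing chain with ends $G$ and $G'$, and the exceptional curves are rational.

Consider the weighted blow-up of a smooth point, with coordinates $(\zeta,y)$ and coprime weights $(k,l)$. Its exceptional curve meets $\{\zeta=0\}$ in a toric point of order $l$ and $\{y=0\}$ in a toric point of order $k$. There are no other singular points. If $l=1$, the second point is of type $A_{k-1}$.
\end{para}

\begin{lemma}\label{lem:chain}
Let $D$ be a smooth complete rational curve with $D^2<0$. Assume that $D$ contains two toric points, of orders $n,n'$ and with boundaries $(D,G)$, $(D,G')$, and that the surface is smooth at the other points of $D$. Then $D$ contracts to a toric point of order $-nn'D^2$ with boundary $(G,G')$.
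\end{lemma}
\begin{proof}
Resolving the two points gives a chain with ends $G$ and $G'$. After the contraction, the local intersection number of these germs is $(G\cdot D)(G'\cdot D)/(-D^2)$.
\end{proof}

\begin{para}\label{fork}
We use Brieskorn's classification \cite{Br} in the following form. A point is a non-cyclic quotient singularity if and only if it is obtained by contracting a smooth rational curve $G$ of negative self-intersection with the following property: $G$ contains exactly three singular points of the surface, they are toric with $G$ in their boundary, and their orders form a platonic triple. The curve $G$ is then the central curve of the minimal resolution. We call it the \emph{fork}.

Let $G$ be any divisor over a quotient singularity. Starting from the minimal resolution, we blow up the centre of $G$ until it becomes a curve. The number of blow-ups is the \emph{depth} of $G$. The fork has depth zero.
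\end{para}

\begin{lemma}\label{lem:depth}
Let $G$ be a divisor over a quotient singularity $P\in Y$.
\begin{itemize}
\item[\rm(i)] If $G$ is not the fork, then $Y_G$ has at most two singular points on $G$.
\item[\rm(ii)] If the centre of a divisor $G'$ on $Y_G$ is a smooth point of $Y_G$ lying on $G$, then $\dep G'>\dep G$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tilde Y$ be the last surface in the sequence of blow-ups defining the depth of $G$. The exceptional curves over $P$ form a normal crossing tree. Those different from $G$ have self-intersection at most $-2$. Hence the singular points of $Y_G$ on $G$ correspond to the neighbours of $G$ in this tree. There are at most two neighbours unless $G$ is the fork, which gives (i). In (ii), the centre of $G'$ on $\tilde Y$ is a point of $G$. So the sequence of blow-ups for $G'$ strictly extends the one for $G$.
\end{proof}

\begin{lemma}\label{lem:step}
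Let $(\zeta,y)$ be \'etale coordinates near a smooth point of the curve $D=\{\zeta=0\}$. Let $C$ be a divisor over this point such that $\ord_C$ is the order in $\tau$ after a substitution
$$\zeta=\tau^l,\qquad y=\chi(\tau)+\xi\tau^N,$$
where $l,N\geq1$ and $\chi$ is a polynomial of degree $<N$. The surface extracting $C$ is smooth at $D\cap C$ if and only if $N=1$. In that case it is the weighted blow-up with weights $(l,1)$.
\end{lemma}
\begin{proof}
If $N=1$, the valuation is monomial in $(\zeta,y-\chi(0))$, and \ref{toric} applies. In general, the form $\zeta^{-1}d\zeta\wedge dy$ pulls back to $l\tau^{N-1}d\tau\wedge d\xi$. The valuation $\ord_\tau$ is unramified over $\ord_C$, so the form has order $N-1$ along $C$. If $N>1$ and $D\cap C$ were a smooth point, the residue of the form along $D$ would vanish there. But this residue is $dy$.
\end{proof}

\section{Puiseux data and ruled surfaces}\label{sec:2}

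Here we construct the surfaces $V(\vv)$, compute the self-intersection of their section at infinity, and locate their singular points.

\subsection{Branches}

\begin{para}\label{branch}
Every divisorial valuation $v_c$ of $\CC(t,u)$ that restricts to $\ord_c$ on $\CC(t)$ is the order in $t_c$ after a substitution
$$u=\psi(t_c)+\xi t_c^{\beta},$$
where $\beta\in\QQ$ and $\psi$ is a finite Puiseux series with exponents $<\beta$. Its value group is $\frac1m\ZZ$, where $m$ is the least common denominator of $\beta$ and of the exponents of $\psi$; see \cite[Chapter 4]{FJ}. We keep the notation $\alpha=v_c(u)$ and $q$ of the introduction, and we add a subscript $c$ when needed.

The branch is \emph{reduced} if $\psi=0$ or $\alpha\notin\ZZ$. This amounts to saying that $v_c(u)\geq v_c(u-h)$ for all $h\in\CC(t)$. For $\varepsilon\in\mu_m$, let $\psi^\varepsilon$ be obtained from $\psi$ by replacing $t_c^{1/m}$ with $\varepsilon t_c^{1/m}$. We put
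$$\gamma=\frac1m\sum_{\varepsilon\in\mu_m}\min\{\beta,\ \ord_{t_c}(\psi-\psi^\varepsilon)\}.$$
Clearly $\gamma\geq\alpha$, and $\gamma$ does not change when $u$ is replaced by $u-h$. Counting the conjugates that first differ from $\psi$ at a given exponent yields the values in Table~\ref{tab}.
\end{para}

\begin{definition}
A \emph{Puiseux datum} is a family $\vv=(v_c)_{c\in\PP^1}$ of branches, almost all trivial. We blow up $\PP^1\times\PP^1$ until every $v_c$ is given by a component $C_c$ of the fibre over $c$, and then contract the other components. The resulting projective surface is denoted by $V(\vv)$.
\end{definition}

The surface $V=V(\vv)$ has rational singularities and Picard rank two. Its fibres are $F_c=m_cC_c$. We write $E$ and $Z$ for the sections $\{u=\infty\}$ and $\{u=0\}$.

\begin{lemma}\label{lem:self}
At the point $E\cap C_c$ we have $(Z\cdot E)=\gamma_c-\alpha_c$. Furthermore, $E^2=\sum_c\gamma_c$.
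\end{lemma}
\begin{proof}
Let $f\in\CC(t)[u]$ be the monic minimal polynomial of $\psi+\xi_0t_c^\beta$ for a general $\xi_0\in\CC$. It has degree $m$, and $v_c(f)=m\gamma_c$. The curve $\Gamma=\{f=0\}$ has a single place over $c$, centred at a general point of $C_c$. So it does not pass through $E\cap C_c$. Near this fibre,
$$\div(f/u^m)=\Gamma-mZ+m(\gamma_c-\alpha_c)F_c .$$
The function $f/u^m$ restricts to $1$ on $E$, and $F_c\cdot E=1$. This gives the first formula. The second follows by intersecting $\div u=Z-E+\sum_c\alpha_cF_c$ with $E$.
\end{proof}

\subsection{Singular points along a fibre}

\begin{para}\label{node}
Fix a reduced branch $v_c$, and write $C=C_c$ and $\alpha=k/q$. Let $W$ be the surface of the datum obtained by replacing $v_c$ with the monomial branch $\xi t_c^\alpha$, and let $D$ be its reduced fibre over $c$. Near $D$ the surface $W$ is toric in the variables $(t_c,u)$, with rays $(0,1)$, $(q,k)$, $(0,-1)$. So $D$ meets $Z$ and $E$ in toric points of order $q$. At the other points of $D$ the surface is smooth, with \'etale coordinates
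$$\zeta=t_c^{1/q},\qquad y=ut_c^{-\alpha}.$$
If $\psi=0$, then $V=W$ and $C=D$. Otherwise we call $D$ the \emph{node} of the branch. In that case $C$ is centred at a point of $D\setminus(E\cup Z)$. The surface $V'$ that extracts $C$ from $W$ is also the one that extracts $D$ from $V$.
\end{para}

\begin{proposition}\label{prop:local}
Assume that $\psi\neq0$, and let $o=D\cap C\in V'$.
\begin{itemize}
\item[\rm(i)] The point $o$ is smooth if and only if the branch is binomial.
\item[\rm(ii)] If the branch is binomial, then $E\cap C$ is a toric point of $V$ of order $\rho$ with boundary $(E,Z)$. The only other possible singular point of $V$ on $C$ is of type $A_{m/q-1}$.
\item[\rm(iii)] If the branch is of the first or of the second kind, then $o$ is toric of order $\rho$, with $D$ in its boundary. The surface $V$ has at most one singular point on $C\setminus E$, and it is cyclic.
\item[\rm(iv)] If the branch has none of the shapes in Table~\ref{tab}, then there is a divisor $D'$ over $o$ such that the surface extracting $D'$ from $V'$ has two singular points on $D'\setminus D$.
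\end{itemize}
\end{proposition}
\begin{proof}
Assertion (i) is Lemma~\ref{lem:step} with $\tau=t_c^{1/m}$, $l=m/q$ and $N=m(\beta-\alpha)$. In the binomial case $V'\to W$ is the weighted blow-up with weights $(m/q,1)$. Lemma~\ref{lem:chain} applies to $D\subset V'$, and the order of the resulting point is $1/(\gamma-\alpha)=qm$ by Lemma~\ref{lem:self}. This proves (ii).

Let $\psi_0$ be the part of $\psi$ preceding its first exponent outside $\frac1q\ZZ$, with $\psi_0=\psi$ if there is no such exponent. Put $y_0=y-t_c^{-\alpha}\psi_0$. Then $(\zeta,y_0)$ are coordinates at the centre of $C$ on $W$. If $\psi=\psi_0$, the valuation $\ord_C$ is monomial in these coordinates, with coprime weights $(m/q,\,m(\beta-\alpha))$. By \ref{toric}, this proves (iii) for the first kind.

Assume that $\psi\neq\psi_0$. Let $\alpha'$ be the first exponent of $\psi-\psi_0$, and let $e\geq2$ be the denominator of $q\alpha'$. Let $D'$ be the exceptional curve of the weighted blow-up of $(\zeta,y_0)$ with the coprime weights $(e,\,qe(\alpha'-\alpha))$. It meets $\Gamma=\{y_0=0\}$ in a toric point of order $e$. The centre of $C$ is a point of $D'\setminus(D\cup\Gamma)$, with \'etale coordinates $t_c^{1/qe}$ and $y_0t_c^{\alpha-\alpha'}$. We extract $C$ and apply Lemma~\ref{lem:step} with $N=m(\beta-\alpha')$. If $N>1$, then $D'\cap C$ and $D'\cap\Gamma$ are singular points, which proves (iv).

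If $N=1$, the branch is of the second kind. Then $C$ is the exceptional curve of a weighted blow-up, and it meets $D'$ transversally at a smooth point. Contracting $D'$ gives $V'$. By Lemma~\ref{lem:chain}, the point $o$ is toric with boundary $(D,\Gamma)$. Before the contraction $C\cdot D'=1$ and $\Gamma\cdot D'=1/e$, whence $(C\cdot D)_o=e(\Gamma\cdot D)_o$. Finally, $\div y_0=\Gamma+m(\alpha'-\alpha)C$ near $o$, and $y_0$ has a simple zero on $D$. Therefore
$$1=\bigl(1+em(\alpha'-\alpha)\bigr)(\Gamma\cdot D)_o,$$
and $o$ has order $\rho$.
\end{proof}

In particular, for every simple branch the point $E\cap C$ is toric of order $\rho$, with $E$ in its boundary.

\begin{lemma}\label{lem:inner}
Assume that $v_c$ is trivial for $c\neq0,\infty$, that $v_0$ is simple, that $v_\infty$ is reduced with $\psi_\infty\neq0$, and that $\gamma_0+\gamma_\infty<0$. Let $V'$ extract the node $D$ of $v_\infty$. Then $E\subset V'$ contracts to a toric point of order
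$$r=-q_\infty\rho_0(\gamma_0+\alpha_\infty)$$
with $D$ in its boundary.
\end{lemma}
\begin{proof}
The morphism $V'\to W$ is an isomorphism near $E$. Lemma~\ref{lem:self}, applied to $W$, gives $E^2=\gamma_0+\alpha_\infty<0$ on $V'$. The curve $E$ carries two toric points, of orders $\rho_0$ and $q_\infty$, and we conclude by Lemma~\ref{lem:chain}.
\end{proof}

\subsection{The three types}

A datum is said to be of type I, II or III if $\sum_c\gamma_c<0$ and it satisfies the corresponding condition of the introduction.

\begin{proposition}\label{prop:exist}
Let $\vv$ be of type {\rm I}, {\rm II} or {\rm III}. Then $E\subset V(\vv)$ contracts to a point $P$ of a cylindrical log del Pezzo surface $Y(\vv)$ of rank one. The point $P$ is cyclic in type {\rm I} and non-cyclic in the two other types. All other singular points are cyclic.
\end{proposition}
\begin{proof}
We have $E^2<0$ by Lemma~\ref{lem:self}. The singular points of $V$ outside $E$ are cyclic by \ref{node} and Proposition~\ref{prop:local}. The assertion on $P$ follows from Lemma~\ref{lem:chain} in type I and from \ref{fork} in type II.

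In type III we extract the node $D$ of $v_\infty$. The configuration $E\cup D$ is negative definite. After contracting $E$, the curve $D$ carries three toric points, of orders $q_\infty$, $\rho_\infty$ and $r$, by \ref{node}, Proposition~\ref{prop:local}(iii) and Lemma~\ref{lem:inner}. So \ref{fork} applies again.

Thus $Y=Y(\vv)$ has quotient singularities. It is projective by \ref{models}, and it has Picard rank one. Let $d>-1$ be the discrepancy of $E$. The image $F$ of a general fibre satisfies $K_Y\cdot F=-2-d<0$, so $-K_Y$ is ample. Finally, $Y$ contains $(\PP^1\setminus\{0,1,\infty\})\times\AA^1$.
\end{proof}

\section{Cylinders versus Puiseux data}\label{sec:3}

We now go in the opposite direction. Throughout this section $Y$ is a log del Pezzo surface of rank one.

\subsection{The datum of a cylinder}

Let $U\cong B\times\AA^1$ be a cylinder in $Y$. Since $Y$ is normal and rational, $B$ is an open subset of $\PP^1$. Let $t$ and $u$ be coordinates on the two factors, and let $E$ be the divisor over $Y$ given by the pole of $u$ on the generic fibre.

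\begin{lemma}\label{lem:datum}
The centre of $E$ is a point $P\in Y$, and $Y_E=V(\vv)$ for a datum $\vv$ with $\sum_c\gamma_c<0$ which is trivial over $B$. The number of points $c$ with $m_c>1$ is three if $E$ is the fork, and at most two otherwise. After replacing $u$ by $u-h$, for a suitable regular function $h$ on $B$, all branches are reduced.
\end{lemma}
\begin{proof}
Put $V=Y$ if $E$ is a curve on $Y$, and $V=Y_E$ otherwise. Resolve the singularities of $V$ and the map $t\colon V\dashrightarrow\PP^1$ without changing $U$. A general fibre has only one point outside $U$, and this point lies on $E$. Hence all exceptional curves of the resolution lie in fibres, and $t$ is a morphism on $V$. Since $Y$ has rank one, we get $V\neq Y$. So $V$ is $\QQ$-factorial of rank two, and its fibres are irreducible. Thus $V=V(\vv)$, and $\sum_c\gamma_c=E^2<0$.

We have $C_c\cdot E=1/m_c$, so $E\cap C_c$ is singular if $m_c>1$. If $m_c=1$, then $V$ is a $\PP^1$-bundle near $C_c$. The second assertion now follows from \ref{fork} and Lemma~\ref{lem:depth}(i). If $E$ is the fork, then $m_c$ divides the order of the point $E\cap C_c$. In all cases, therefore,
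$$\sum_c(1-1/m_c)<2.$$

For each $c$ choose $h_c\in\CC(t)$ maximizing $a_c=v_c(u-h_c)$, with $h_c=0$ for $c\in B$. Then $a_c\in\frac1{m_c}\ZZ$ and $a_c\leq\gamma_c$. Hence
$$\sum_c\lceil a_c\rceil\leq\sum_c\gamma_c+\sum_c(1-1/m_c)<2,$$
and $H^1\bigl(\PP^1,\mathcal O(-\sum_c\lceil a_c\rceil\, c)\bigr)=0$. So there is $h\in\CC(t)$ with $\ord_c(h-h_c)\geq a_c$ for all $c$. It is regular on $B$, and $v_c(u-h)=a_c$ for all $c$.
\end{proof}

\begin{para}\label{normal}
A reduced branch with $m_c=1$ is monomial with an integral exponent. After a change of the coordinate $t$ and a multiplication of $u$ by an element of $\CC(t)^*$, we may thus assume that $\vv$ is trivial outside $\{0,1,\infty\}$. If $E$ is not the fork, we may assume that it is trivial outside $\{0,\infty\}$. In this case $Y$ contains an open subset isomorphic to $\G_m\times\AA^1$.
\end{para}

\subsection{Minimal toric cylinders}

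\begin{definition}
A \emph{toric cylinder} is an open subset $U\cong\G_m\times\AA^1$ of $Y$. Its \emph{degree} is the intersection number of $-K_Y$ with the reduced divisor $Y\setminus U$. It is \emph{minimal} if no toric cylinder has smaller degree.
\end{definition}

Degrees are positive and have bounded denominators. So if $Y$ has a toric cylinder, it has a minimal one.

\begin{para}\label{coxcoord}
Let $U$ be a toric cylinder, and let $\vv$ be its reduced datum given by Lemma~\ref{lem:datum}. Then $Y\setminus U=C_0\cup C_\infty$. We put
$$p=q_0,\qquad q=q_\infty,\qquad \sigma=-\alpha_0-\alpha_\infty>0,\qquad a=pm_\infty\sigma,\qquad b=qm_0\sigma.$$
Let $S$ be the Cox ring of $Y$, graded by $\Cl(Y)$; see \cite[Chapter 1]{ADHL}. Let $x,z,s\in S$ be the canonical sections of $C_0$, $C_\infty$ and $Z$. Comparing divisors and rescaling, we get
$$t=x^{m_0}z^{-m_\infty},\qquad u=s\,x^{m_0\alpha_0}z^{m_\infty\alpha_\infty}.$$
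The curves $C_0$ and $C_\infty$ generate $\Cl(Y)$, so $S[1/xz]=\CC[x^{\pm1},z^{\pm1},s]$. A homogeneous element of this ring lies in $S$ if and only if its orders along $C_0$ and $C_\infty$ are non-negative.

The Laurent monomials of degree zero in $x,z,s$ are the Laurent monomials in $t,u$. Those not involving $x$, respectively $z$, are the powers of
\begin{equation}\label{eq:mon}
u^pt^{-p\alpha_0}=s^p/z^a,\qquad\text{respectively}\qquad u^qt^{q\alpha_\infty}=s^q/x^b.
\end{equation}
In particular $a$ and $b$ are positive integers.
\end{para}

\begin{lemma}\label{lem:chart}
If $v_0$ is monomial, then $S[1/z]=\CC[z^{\pm1},x,s]$. If $v_0$ is binomial, then $w=(s^p-\lambda_0^pz^a)/x$ belongs to $S$, and $S[1/z]=\CC[z^{\pm1},x,s,w]$.
\end{lemma}
\begin{proof}
Let $f=\sum_kf_k(z,s)x^k$ be homogeneous. Its order along $C_0$ is the order in $\tau$ after the substitution $x=\tau$, $z=1$, and $s=\xi$ in the monomial case or $s=\lambda_0+\xi\tau$ in the binomial case. The first assertion follows.

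In the binomial case, $f_k$ is a monomial times a polynomial in $s^p/z^a$. Let $n_k$ be the multiplicity of $s^p-\lambda_0^pz^a$ in $f_k$. The leading term of $f_kx^k$ is a non-zero multiple of $\xi^{n_k}\tau^{k+n_k}$, and these terms cannot cancel. So $f\in S[1/z]$ if and only if $n_k\geq-k$ for all $k$. Finally, $w$ has non-negative order along $C_\infty$.
\end{proof}

In the binomial case $S[1/z]$ carries two homogeneous locally nilpotent derivations,
$$x\partial_s+ps^{p-1}\partial_w\qquad\text{and}\qquad w\partial_s+ps^{p-1}\partial_x.$$
The first one defines the ruling of $U$. The next lemma compares it with the second one.

\begin{lemma}\label{lem:descent}
Assume that $U$ is minimal, that $v_0$ is simple and that $\psi_\infty\neq0$. Then the integer $r$ of Lemma~\ref{lem:inner} is at least $2$. If $v_0$ is binomial, then $r=bp-q\geq q$.
\end{lemma}
\begin{proof}
Let $x'\in S$ be a homogeneous element such that $S[1/x'z]=\CC[x'^{\pm1},z^{\pm1},s]$. The degree zero part of this ring is the algebra of the lattice points of a half-plane. So $Y\setminus\{x'z=0\}$ is a toric cylinder, and minimality gives
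\begin{equation}\label{eq:min}
-K_Y\cdot\div x'\geq-K_Y\cdot C_0.
\end{equation}

Let $v_0$ be binomial. Then $\rho_0=pm_0$ and $\gamma_0=\alpha_0+1/\rho_0$, so $r=bp-q$. By Lemma~\ref{lem:chart} we may take $x'=w$. By \eqref{eq:mon} we have $qZ\sim bC_0$, whence
$$\div w\sim pZ-C_0\equiv(r/q)\,C_0.$$
Thus \eqref{eq:min} yields $r\geq q\geq2$.

Let $v_0$ be monomial. Then $r=b$. Suppose that $b=1$. By \eqref{eq:mon}, the function $s^q/x$ takes the constant value $\lambda_\infty^q\neq0$ on $C_\infty$. So $x'=(s^q-\lambda_\infty^qx)/z$ is a homogeneous element of $S$, and $S[1/z]=\CC[z^{\pm1},x',s]$. Since $\div x'\sim C_0-C_\infty$, this contradicts \eqref{eq:min}.
\end{proof}

\section{Classification of cylindrical surfaces}\label{sec:4}

We first prove that the list is complete. We then turn to the Cox rings in type I.

\subsection{General case}

\begin{theorem}\label{th:main}
A log del Pezzo surface of rank one is cylindrical if and only if it is isomorphic to $Y(\vv)$ for a datum $\vv$ of type {\rm I}, {\rm II} or {\rm III}. Every datum of one of these types defines such a surface.
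\end{theorem}
\begin{proof}
In view of Proposition~\ref{prop:exist}, we have to find a datum of one of the three types for a cylindrical surface $Y$. We start with an observation valid for the reduced datum of any cylinder.

Let $v_c$ be a branch that is not simple, with node $D_c$. This is a divisor over $P$, and $Y_{D_c}$ is obtained from the surface $V'$ of \ref{node} by contracting $E$. The points $D_c\cap Z$ and $D_c\cap C_c$ of $V'$ lie outside $E$. They are singular, by \ref{node} and Proposition~\ref{prop:local}(i). The image of $E$ in $Y_{D_c}$ is a third point of $D_c$, and it is also the centre of the nodes of the other branches. Lemma~\ref{lem:depth} gives the following alternative.
\begin{quote}
$(*)$ Either $D_c$ is the fork, or the image of $E$ is a smooth point of $Y_{D_c}$. In the second case, $E$ and the nodes of the other branches have larger depth than $D_c$.
\end{quote}

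\emph{Case 1: the divisor $E$ of some cylinder is the fork.} Normalize its datum as in \ref{normal}. No node is the fork, and $E$ has depth zero. By $(*)$ all branches are simple. The three singular points on $E$ have orders $\rho_0,\rho_1,\rho_\infty$, and this triple is platonic by \ref{fork}. So $\vv$ is of type II.

\emph{Case 2: there is no such cylinder.} By \ref{normal}, the surface $Y$ has a toric cylinder. Choose a minimal one, with reduced datum $\vv$. If $v_0$ and $v_\infty$ are simple, then $\vv$ is of type I.

Suppose that neither of them is simple. One of the two nodes, say $D_0$, is not the fork. By $(*)$ we have $\dep D_\infty>\dep D_0$. Then $D_\infty$ is not the fork either, and $(*)$ gives the opposite inequality, a contradiction.

So we may assume that $v_0$ is simple and that $v_\infty$ is not. Let $D$ be the node of $v_\infty$. By Lemmas~\ref{lem:inner} and~\ref{lem:descent}, the image of $E$ in $Y_D$ is a toric point of order $r\geq2$. By $(*)$, the divisor $D$ is the fork.

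Suppose that $v_\infty$ is neither of the first nor of the second kind. Let $D'$ be the divisor of Proposition~\ref{prop:local}(iv). We obtain $Y_{D'}$ by extracting $D'$ from $V'$ and contracting $E\cup D$. So $Y_{D'}$ has two singular points on $D'$ that differ from the centre of $D$. Since $D'$ is not the fork, Lemma~\ref{lem:depth} shows that this centre is smooth and that $\dep D>\dep D'$. This is impossible, because $\dep D=0$.

Hence $v_\infty$ is of the first or of the second kind. The three singular points on the fork have orders $q_\infty$, $\rho_\infty$ and $r$. This triple is platonic, and $\vv$ is of type III.
\end{proof}

\begin{corollary}
Let $L$ be an ample Cartier divisor on a log del Pezzo surface $Y$ of rank one. The cone $\Spec\bigoplus_{n\geq0}H^0(Y,nL)$ admits a non-trivial $\G_a$-action if and only if $Y\cong Y(\vv)$ for a datum of type {\rm I}, {\rm II} or {\rm III}.
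\end{corollary}
\begin{proof}
By \cite{KPZ}, see also \cite[Theorem 1.15]{CPPZ}, such an action exists if and only if $Y$ contains a cylinder whose complement is the support of an effective $\QQ$-divisor that is $\QQ$-linearly equivalent to $L$. As $\Cl(Y)$ has rank one, every cylinder has this property.
\end{proof}

\begin{example}
The Du Val del Pezzo surfaces of rank one without cylinders have singularities $2D_4$, $2A_3+2A_1$ or $4A_2$; see \cite{CPW} and \cite[Section 2]{CPPZ}. They are visibly absent from our list. Indeed, $Y(\vv)$ has at most one non-cyclic point, and it has at most three singular points in type I.

On the other hand, consider the surfaces $z^5w=s^2-x^3-\kappa z^4x$ in $\PP(1,1,2,3)$, with coordinates $z,w,x,s$. They have a point of type $E_8$. For $t=x/z^2$ and $u=s/z^3$, the only non-trivial branch is
$$t_\infty^{-3/2}+\tfrac{\kappa}{2}\,t_\infty^{1/2}+\xi t_\infty .$$
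It is of the first kind, $\gamma_\infty=-1/4$, and $(q_\infty,\rho_\infty,r)=(2,5,3)$. The second kind occurs too. The single branch $t_\infty^{-3/2}+t_\infty^{-5/4}+\xi t_\infty^{-1}$ has $\gamma_\infty=-21/16$ and gives the triple $(2,3,3)$.
\end{example}

\subsection{Description for cyclic singularities}

\begin{definition}
Let $a,b,p,q$ be positive integers. We denote by $A(a,b;p,q)$ the ring of all $f\in\CC[x^{\pm1},z^{\pm1},s]$ such that, for every $k>0$,
\begin{itemize}
\item the coefficient of $x^{-k}$ in $f$ is divisible by $(s^p-z^a)^k$;
\item the coefficient of $z^{-k}$ in $f$ is divisible by $(s^q-x^b)^k$.
\end{itemize}
\end{definition}

In the language of \cite{BFZ}, this is the upper bound of the seed with cluster $(x,z)$, a frozen variable $s$ that is not inverted, and exchange relations
$$xw=s^p-z^a,\qquad zw'=s^q-x^b.$$
The next lemma provides a basis and generators. Its proof adapts the construction of greedy elements by Lee, Li and Zelevinsky \cite{LLZ}.

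\begin{lemma}\label{lem:basis}
Assume that $2p\leq aq$ and $2q\leq bp$. The associated graded ring of $A=A(a,b;p,q)$ for the degree in $s$ is spanned by the monomials $x^iz^js^k$ with
$$k\geq0,\qquad pi+k\geq0,\qquad qj+k\geq0.$$
In other words, it is the Gorenstein toric ring of the triangle with vertices $(0,0)$, $(p,0)$, $(0,q)$.
\end{lemma}
\begin{proof}
A non-zero multiple of $(s^p-z^a)^n$ has degree at least $pn$ in $s$, and similarly for the other binomial. So the inequalities are necessary. Conversely, $A$ contains $x,z,s$. It is therefore enough to find, for $i,j\geq0$ and $k=\max\{pi,qj\}$, an element of $A$ with leading form $s^kx^{-i}z^{-j}$. If $ij=0$, we take a power of $w$ or $w'$. Otherwise we look for
$$f=s^kx^{-i}z^{-j}\sum_{\mu,\nu\geq0}c_{\mu\nu}X_1^\mu X_2^\nu,\qquad X_1=x^b/s^q,\quad X_2=z^a/s^p,\quad c_{00}=1,$$
subject to two sets of conditions:
\begin{itemize}
\item[$(R_\mu)$] for $0\leq\mu<i/b$, the sum $\sum_\nu c_{\mu\nu}X_2^\nu$ is divisible by $(1-X_2)^{i-b\mu}$;
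\item[$(R'_\nu)$] for $0\leq\nu<j/a$, the sum $\sum_\mu c_{\mu\nu}X_1^\mu$ is divisible by $(1-X_1)^{j-a\nu}$.
\end{itemize}

Put $\theta=bj/(ai)$. Assign to $(R_\mu)$ the unknowns $c_{\mu\nu}$ with $\theta\mu<\nu\leq\theta\mu+i-b\mu$. Assign to $(R'_\nu)$ those with $\nu/\theta<\mu\leq\nu/\theta+j-a\nu$. Set all the remaining coefficients, except $c_{00}$, equal to zero. The unknowns assigned to a condition are the coefficients of as many consecutive powers as the required order of vanishing. So the condition can be solved for them, whatever the other coefficients are. Besides $c_{00}$ and its own unknowns, $(R_\mu)$ involves only those of the $(R'_\nu)$ with $\nu<\theta\mu$. Likewise, $(R'_\nu)$ involves only those of the $(R_\mu)$ with $\theta\mu<\nu$. Thus we can solve the conditions one after another, in increasing order of the numbers $\theta\mu$ and $\nu$.

The support of the solution lies in the convex hull of $(0,0)$, $(0,i)$, $(j,0)$ and $(i/b,j/a)$. On this set $q\mu+p\nu\leq k$, because
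$$qi/b+pj/a\leq(pi+qj)/2\leq k.$$
Hence $f$ is a polynomial in $s$, and $f\in A$.
\end{proof}

\begin{theorem}\label{th:cox}
Let $Y$ be a cylindrical log del Pezzo surface of rank one whose singular points are all cyclic. Its Cox ring is isomorphic to one of the following rings:
\begin{itemize}
\item[\rm(i)] $\CC[x,z,s]$;
\item[\rm(ii)] $\CC[x,z,s,w]/(xw-s^p+z^a)$, where $p\geq2$ and $a\geq1$;
\item[\rm(iii)] $A(a,b;p,q)$, where $p,q\geq2$ and
$$2p\leq aq,\qquad 2q\leq bp,\qquad bp^2-abpq+aq^2<0.$$
\end{itemize}
In the last case it is generated by lifts of the Hilbert basis of the cone in Lemma~\ref{lem:basis}.
\end{theorem}

The inequalities in (iii) say that $(p,q)$ is an imaginary root, in the fundamental chamber, for the Cartan matrix $\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$.

\begin{proof}
There is no fork. By the proof of Theorem~\ref{th:main}, a minimal toric cylinder exists, and its datum is of type I. We have $S=S[1/z]\cap S[1/x]$. Both rings are given by Lemma~\ref{lem:chart} and by its analogue at $\infty$. After rescaling $x$ and $z$ we obtain the ring (i), (ii) or (iii), according as none, one or both of the branches are binomial.

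In the last case, Lemma~\ref{lem:descent} gives $bp\geq2q$, and by symmetry $aq\geq2p$. The remaining inequality follows from
$$0>\gamma_0+\gamma_\infty=-\sigma+\frac1{pm_0}+\frac1{qm_\infty}=\frac{\sigma}{abpq}\,(bp^2-abpq+aq^2).$$
The assertion on generators follows from Lemma~\ref{lem:basis} by induction on the degree in $s$.
\end{proof}

\begin{corollary}\label{cor:num}
Let $Y$ be as in Theorem~\ref{th:cox}, and assume that $Y$ has no non-trivial $\G_m$-action. Then there are integers $p,q\geq2$ and $g,l,l'\geq1$ with the following properties. The surface $Y$ is smooth outside a point of type $A_{l-1}$, a point of type $A_{l'-1}$ and a cyclic point of order $n$, where
$$n=gll'pq-lp^2-l'q^2\qquad\text{and}\qquad K_Y^2=g^2ll'/n.$$
In particular, $Y$ has at most one singular point that is not Du Val.
\end{corollary}
\begin{proof}
Write $Y=Y(\vv)$ with $\vv$ of type I. A monomial branch is preserved by the torus scaling $t$ and $u$, and a binomial branch by a one-dimensional subtorus. Hence both branches are binomial. Put $l=m_0/p$, $l'=m_\infty/q$ and $g=pq\sigma$. Then
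$$\rho_0=lp^2,\qquad\rho_\infty=l'q^2,\qquad -E^2=\sigma-1/\rho_0-1/\rho_\infty.$$
The description of the singular points, with $n=-\rho_0\rho_\infty E^2$, follows from Proposition~\ref{prop:local}(ii) and Lemma~\ref{lem:chain}.

As in the proof of Lemma~\ref{lem:step}, the form $dt\wedge du/(tu)$ has order $m(\beta-\alpha)-1=0$ along $C_0$ and $C_\infty$. So $-K_Y\sim Z\equiv\sigma F$, where $F$ is the image of a general fibre. Since $F^2=-1/E^2$ on $Y$, we get $K_Y^2=\sigma^2\rho_0\rho_\infty/n=g^2ll'/n$.
\end{proof}

\begin{example}\label{ex:plane}
The two formulas of Corollary~\ref{cor:num} hold for every datum of type I with two binomial branches. Take $\alpha_0=1/2$, $m_0=2$, $\alpha_\infty=-4/5$ and $m_\infty=5$. Then $(p,q)=(2,5)$, $l=l'=1$ and $g=3$. So $n=1$ and $K_Y^2=9$, and $Y$ is the projective plane. The plane is also given by the single monomial branch $\xi t_\infty^{-1}$. The first of these two cylinders is not minimal: it has $a=b=3$, and hence $bp<2q$.
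\end{example}

\end{document}
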